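\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\hil{\mathcal H}
\newcommand\hilk{\mathcal K}
\newcommand\bh{\mathcal B(\mathcal H)}
\newcommand\fr{\mathcal F}
\newcommand\mat{\mathcal M}
\newcommand\fg{\mathbb F}
\newcommand\osr{\mathcal R}
\newcommand\oss{\mathcal S}
\newcommand\ost{\mathcal T}
\newcommand\osv{\mathcal V}
\newcommand\osw{\mathcal W}
\newcommand\omin{\otimes_{\rm min}}
\newcommand\omax{\otimes_{\rm max}}
\newcommand\cstar{{\rm C}^*}
\newcommand\pwn{(\mathfrak W_n)}
\DeclareMathOperator{\tr}{tr}

\title[Finite-Rank Toeplitz Matrices and Kirchberg's Theorem]
{Finite-Rank Toeplitz Matrices and Kirchberg's Tensor Product Theorem}
\author{Claude}
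\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirchberg's Theorem states that $\cstar(\fg)\omin\bh=\cstar(\fg)\omax\bh$ for
every free group $\fg$ and every Hilbert space $\hil$. We prove it by
finite-dimensional linear algebra and one application of the Hahn--Banach
theorem, made in the ordered vector space of finite-rank operators. The proof
uses no completely positive or completely bounded maps, no dilation theorem,
and no weak topology. We also recover the theorems of Farenick and Paulsen on
the quotient map $\mat_n\to\osw_n$ and on property $(\mathfrak W)$.
\end{abstract}

\maketitle

\section*{Introduction}

Neither the full C$^*$-algebra of a nonabelian free group $\fg$ nor the algebra
$\bh$ of an infinite-dimensional Hilbert space is nuclear. Kirchberg
\cite{kirchberg} discovered that their algebraic tensor product nevertheless
has only one C$^*$-norm. His argument went through the lifting property.
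Pisier \cite{pisier} gave a much shorter one, which treats the span of the
generators by the factorisation theorem for completely bounded maps, and then
reaches the whole algebra by the Arveson--Wittstock extension theorem,
Stinespring's theorem, and a multiplicative domain argument. Farenick and
Paulsen \cite[Corollary 3.2]{fp} replaced the first of these steps by a study
of operator system quotients of matrix algebras, followed by a weak limit.
Another operator system proof, which also uses Arveson's extension theorem, is
due to Han \cite{han}.

The work closest to ours is that of Ozawa \cite{ozawa}, whose route through
sums of squares we follow. It rests on a Fej\'er--Riesz theorem for free groups
with operator coefficients, due to McCullough \cite{mccullough} and to Bakonyi
and Timotin \cite{bt}; the form stated below as Theorem \ref{factor} is in
\cite[Theorem 26]{ozawa}. All of the difficulty lies in that theorem. It has
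been proved by extending a completely positive map with Arveson's theorem and
factoring the Choi matrix of the extension \cite{mccullough,bt,jklm}, and by
showing that the cone of sums of squares is closed in a weak topology and then
separating \cite{jkm}. The proofs in \cite{bt,ozawa} also extend positive
definite functions to the whole group by successive matrix completions.

Our contribution is a proof that needs none of these tools. The idea is to give
up the order unit and work with Toeplitz matrices whose entries are
\emph{finite-rank} operators on $\hil$. This space is small enough that each of
its positive elements comes from a finite-dimensional representation of $\fg$.
It is also large enough to dominate every selfadjoint finite-rank operator, so
positive functionals on it extend. The extension that we need is automatically
given by a bounded positive operator, and the square root of this operator
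supplies the sum of squares. Thus every $\hil$ is treated directly, with no
passage to the limit from matrix algebras and no cone to be proved closed.

The two devices that we combine are old. The Gram matrix argument of Lemma
\ref{gram} is familiar in the theory of sums of squares; see \cite{hmp,nt}, and
\cite{jklm} for a more general realisation theorem. Extension of positive
functionals underlies Arveson's theorem itself; see
\cite[Chapters 6 and 7]{paulsen}, and \cite{stormer} for the pairing with
trace-class operators.

Section \ref{S:review} fixes notation and recalls the form of the Hahn--Banach
theorem that we use. Kirchberg's Theorem is proved in Section \ref{S:main}.
Section \ref{S:osw}, which is not needed for that proof, derives the operator
system results from which Farenick and Paulsen obtained the theorem.

\section{Tensor Norms, Trees, and Positive Functionals: A Review}
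\label{S:review}

\subsection{Tensor norms}
Throughout, $\fg$ is the free group on an arbitrary set of generators, $\hil$
is an arbitrary Hilbert space, and $\fr(\hil)$ is the space of finite-rank
operators on $\hil$. The group algebra $\mathbb C\fg$ is a dense $*$-subalgebra
of $\cstar(\fg)$. On the algebraic tensor product $\cstar(\fg)\otimes\bh$, the
norm $\|\cdot\|_{\max}$ is the supremum over all $*$-representations, and
$\|\cdot\|_{\min}$ is the supremum over those of the form
$\pi\otimes{\rm id}$, where $\pi$ is a unitary representation of $\fg$.

\subsection{Trees}
A finite set $E\subset\fg$ is a \emph{tree} if it contains $1$ and every
initial segment of each of its reduced words. Its \emph{edges} are the pairs
$\{s,sa\}\subseteq E$ in which $a$ is a generator. Every finite subset of $\fg$
lies in a tree $E$, and $E\subseteq EE^{-1}=\{st^{-1}:s,t\in E\}$. Operators on
the direct sum $\hil^E$ are written as $E\times E$ matrices over $\bh$.

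\subsection{Positive functionals}
A linear functional on a space of operators is \emph{positive} if it is
nonnegative on the positive operators in that space. The next lemma is
M.~Riesz's extension theorem. It requires neither a unit nor a topology.

\begin{lemma}\label{riesz}
Let $\ost\subseteq\osv$ be $*$-closed linear spaces of operators on a Hilbert
space. Assume that for each selfadjoint $A\in\osv$ there is a positive
$P\in\ost$ with $A\leq P$. Then every positive functional $\ell$ on $\ost$
extends to a positive functional $L$ on $\osv$.
\end{lemma}

\begin{proof}
Each $T\in\ost_{\rm sa}$ is a difference $P-(P-T)$ of positive elements of
$\ost$, so $\ell(T)$ is real. For $A\in\osv_{\rm sa}$ put
$q(A)=\inf\{\ell(T):T\in\ost_{\rm sa},\ T\geq A\}$. The hypothesis, applied to
$A$ and $-A$, shows that $q(A)$ is finite. As $q$ is sublinear and equals
$\ell$ on $\ost_{\rm sa}$, the Hahn--Banach theorem gives a real-linear
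extension $L\leq q$. If $A\geq0$, then $L(-A)\leq q(-A)\leq0$. Now complexify
$L$.
\end{proof}

\section{Finite-Rank Toeplitz Matrices and Kirchberg's Theorem}\label{S:main}

We state the factorisation first, since Kirchberg's Theorem follows from it at
once.

\begin{theorem}\label{factor}
Let $E\subset\fg$ be a tree. If $x=\sum_{g\in EE^{-1}}g\otimes b_g$ is positive
in $\cstar(\fg)\omin\bh$, then there is a positive operator $R=[R_{st}]$ on
$\hil^E$ such that
\[
x\;=\;\sum_{s,t\in E}st^{-1}\otimes R_{st}\,.
\]
\end{theorem}

\begin{corollary}[Kirchberg's Theorem]\label{kirchberg}
$\cstar(\fg)\omin\bh=\cstar(\fg)\omax\bh$.
\end{corollary}

\begin{proof}
Let $y\in\mathbb C\fg\otimes\bh$. Apply Theorem \ref{factor} to
$x=\|y\|_{\min}^2\,1-y^*y$ and a tree $E$ containing its support. With
$C=R^{1/2}$,
\[
x\;=\;\sum_{r\in E}z_rz_r^*\,,\qquad\text{where}\quad
z_r=\sum_{s\in E}s\otimes C_{sr}\,.
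\]
Hence $x$ is positive in every $*$-representation, and so
$\|y\|_{\max}\leq\|y\|_{\min}$. The same inequality holds on
$\cstar(\fg)\otimes\bh$, in which $\mathbb C\fg\otimes\bh$ is dense for
$\|\cdot\|_{\max}$.
\end{proof}

To prove Theorem \ref{factor}, associate with each function
$k:EE^{-1}\to\fr(\hil)$ the \emph{Toeplitz matrix}
\[
T_k\;=\;[k(st^{-1})]_{s,t\in E}\,.
\]
These matrices form a $*$-closed linear subspace $\ost$ of $\fr(\hil^E)$. The
following lemma is the only place where freeness is used.

\begin{lemma}\label{gram}
If $T_k\geq0$, then there are $d\in\mathbb N$, a unitary representation $\pi$
of $\fg$ on $\mathbb C^d$, and a linear map $X:\mathbb C^d\to\hil$ such that
$k(g)=X\pi(g)X^*$ for all $g\in EE^{-1}$.
\end{lemma}

\begin{proof}
Since $T_k$ is positive and has finite rank, $T_k=[X_sX_t^*]_{s,t}$ for some
$d$ and some maps $X_s:\mathbb C^d\to\hil$. Fix a generator $a$. If
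$s,t,sa,ta\in E$, then $X_{sa}X_{ta}^*=k(st^{-1})=X_sX_t^*$. In other words,
the two families of vectors
\[
X_{sa}^*h\quad\text{and}\quad X_s^*h\qquad(s,sa\in E,\ h\in\hil)
\]
in $\mathbb C^d$ have the same inner products. So some unitary matrix $\pi(a)$
carries the first family to the second; that is, $X_{sa}=X_s\pi(a)$ whenever
$s,sa\in E$. Because $\fg$ is free, the matrices $\pi(a)$ define a
representation. Following the edges of $E$ from $1$ to $s$ gives
$X_s=X_1\pi(s)$, and we take $X=X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Define a linear functional on $\ost$ by
\[
\ell(T_k)\;=\;\sum_{g\in EE^{-1}}\tr\bigl(b_g\,k(g^{-1})\bigr)\,.
\]
If $T_k\geq0$, take $\pi$ and $X$ from Lemma \ref{gram}. Let $\bar\pi$ be the
entrywise complex conjugate of $\pi$, and let
$\xi=\sum_je_j\otimes Xe_j\in\mathbb C^d\otimes\hil$. Then
\[
\ell(T_k)
=\sum_g\tr\bigl(X^*b_gX\pi(g)^*\bigr)
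=\sum_{g,i,j}\overline{\pi(g)_{ij}}\,\langle b_gXe_j,Xe_i\rangle
=\bigl\langle(\bar\pi\otimes{\rm id})(x)\xi,\xi\bigr\rangle\geq0\,.
\]
Thus $\ell$ is positive.

Given a selfadjoint $A\in\fr(\hil^E)$, let $p\in\fr(\hil)$ be the projection
onto the span of the coordinates of the vectors in the range of $A$. Then
$P={\rm diag}(p,\dots,p)$ belongs to $\ost$, and
\begin{equation}\label{dominate}
A\;=\;PAP\;\leq\;\|A\|\,P\,.
\end{equation}
By Lemma \ref{riesz}, $\ell$ extends to a positive functional $L$ on
$\fr(\hil^E)$.

For $\eta,\zeta\in\hil^E$, write $\eta\zeta^*$ for the operator
$\langle\,\cdot\,,\zeta\rangle\eta$. If $\|\eta\|=1$ and $A=\eta\eta^*$, then
$p$ has rank at most $|E|$, and \eqref{dominate} yields
\[
0\;\leq\;L(\eta\eta^*)\;\leq\;\ell(P)\;=\;\tr(b_1p)\;\leq\;|E|\,\|b_1\|\,.
\]
The positive sesquilinear form $L(\eta\zeta^*)$ is therefore bounded, so it
equals $\langle R\eta,\zeta\rangle$ for a positive operator $R$ on $\hil^E$.
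By linearity, $L(A)=\tr(RA)$ for all $A\in\fr(\hil^E)$. For $A=T_k$ this reads
\[
\sum_{g}\tr\bigl(b_g\,k(g^{-1})\bigr)
\;=\;\sum_{s,t}\tr\bigl(R_{st}\,k(ts^{-1})\bigr)\,.
\]
Since the values of $k$ are arbitrary finite-rank operators,
$b_g=\sum_{st^{-1}=g}R_{st}$ for every $g$.
\end{proof}

This completes the proof of Kirchberg's Theorem.

\section{Tensor Products with $\osw_n$}\label{S:osw}

We recall from \cite{kptt} the two tensor products of operator systems $\osr$
and $\oss$ that occur here. The order of $\osr\omin\oss$ is the spatial one. An
element $x\in\mat_p(\osr\otimes\oss)=\osr\otimes\mat_p(\oss)$ is positive for
$\osr\omax\oss$ if, for each $\varepsilon>0$, one can write
$x+\varepsilon1=\alpha(P\otimes Q)\alpha^*$, where $P$ and $Q$ are positive
matrices over $\osr$ and $\oss$ and $\alpha$ is a scalar matrix. The
max-positive elements form a convex cone contained in the min-positive cone.

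In particular, suppose that $y_1,\dots,y_m\in\cstar(\fg)$ and that
$\osr\subseteq\cstar(\fg)$ contains every $y_iy_j^*$. Taking $P=[y_iy_j^*]$,
$Q=R$, and $\alpha=(\sum_ie_i\otimes e_i)^*\otimes1_p$ shows that
\begin{equation}\label{maxpos}
\sum_{i,j}y_iy_j^*\otimes R_{ij}\ \text{ is max-positive whenever }\
R\in\mat_m(\mat_p(\oss))_+\,.
\end{equation}

Now let $n\geq2$, let $\fg=\fg_{n-1}$ have generators $w_2,\dots,w_n$, and put
$w_1=1$. As in \cite{fp}, let $\osw_n={\rm Span}\{w_iw_j^*:1\leq i,j\leq n\}$,
and let $\phi:\mat_n\to\osw_n$ be the unital completely positive map
$\phi(A)=\frac1n\sum_{i,j}A_{ij}w_iw_j^*$.

\begin{definition}[\cite{fp}]
An operator system $\oss$ has \emph{property $\pwn$} if, given
$p\in\mathbb N$, a min-positive $x\in\osw_n\otimes\mat_p(\oss)$, and
$\varepsilon>0$, some $R\in\mat_n(\mat_p(\oss))_+$ satisfies
$x+\varepsilon1=(\phi\otimes{\rm id})(R)$. \emph{Property $(\mathfrak W)$}
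means that this holds for all $n$.
\end{definition}

The next theorem consists of the quotient assertion of \cite[Theorem 2.4]{fp}
and the whole of \cite[Theorem 3.1]{fp}.

\begin{theorem}[Farenick--Paulsen]\label{fpthm}
Let $n\geq2$ and let $\oss$ be an operator system.
\begin{enumerate}
\item\label{w1} $\bh$ has property $\pwn$, even with $\varepsilon=0$.
\item\label{w2} $\phi$ induces a complete order isomorphism of
$\mat_n/\ker\phi$ onto $\osw_n$.
\item\label{w3} Property $\pwn$ for $\oss$ is equivalent to
$\osw_n\omin\oss=\osw_n\omax\oss$. In particular, it holds if $\oss$ is
{\rm(min,max)}-nuclear.
\item\label{w4} Property $\pwn$ for $\oss$ implies
$\cstar(\fg_{n-1})\omin\oss=\cstar(\fg_{n-1})\omax\oss$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \eqref{w1}--\eqref{w3}]
Statement \eqref{w1} is Theorem \ref{factor} for the tree
$\{w_1,\dots,w_n\}$ and the Hilbert space $\hil^p$. For $\hil=\mathbb C$ it
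says that every positive matrix over $\osw_n$ lifts through $\phi$ to a
positive matrix over $\mat_n$, which gives \eqref{w2}.

If $\oss$ has property $\pwn$, then \eqref{maxpos} shows that
$\osw_n\omin\oss=\osw_n\omax\oss$. Conversely, assume this equality and let $x$
be min-positive. Write $x+\varepsilon1=\alpha(P\otimes Q)\alpha^*$, lift $P$ to
a positive matrix $P'$ over $\mat_n$, and take $R=\alpha(P'\otimes Q)\alpha^*$.
This proves \eqref{w3}.
\end{proof}

Statement \eqref{w4} is proved in \cite{fp} by commutant lifting, Arveson's
extension theorem, and multiplicative domains. We instead add a large multiple
of the Laplacian of a tree. This is the penalty argument of Finsler's lemma
\cite{finsler}, combined with a change of basis familiar from Kitaev's clock
Hamiltonian \cite{ksv}.

\begin{proof}[Proof of \eqref{w4}]
We must show that each min-positive $x\in\cstar(\fg)\otimes\mat_p(\oss)$ is
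max-positive. For selfadjoint contractions $a$ and $b$, the element
\[
1+a\otimes b\;=\;\tfrac12(1+a)\otimes(1+b)+\tfrac12(1-a)\otimes(1-b)
\]
is max-positive. Write $x$ as a sum of tensors of selfadjoint elements and
approximate the first factors. For each $\delta>0$ this gives a selfadjoint
$x'\in\mathbb C\fg\otimes\mat_p(\oss)$ such that $\delta1\pm(x-x')$ are
max-positive. If $x'+2\delta1$ is max-positive, then so is $x+3\delta1$. Hence
we may assume that $x\in\mathbb C\fg\otimes\mat_p(\oss)$ and that $x\geq\delta1$
on the Hilbert space $\hilk$ on which the spatial tensor product acts.

Write $x=\sum_{s\in E}s\otimes b_s$ for a tree $E$. Let $D$ be the unitary
${\rm diag}(s\otimes1)_{s\in E}$ on $\hilk^E$, let $J$ be the row
$(1,\dots,1)$, and put $u=JD$. Then $x=ucu^*$, where $c$ is the real part of
the matrix that has $1\otimes b_s$ in position $(s,1)$ and zeros elsewhere. Let
\[
\Lambda\;=\;\sum_{\text{edges }\{s,t\}}(e_s-e_t)(e_s-e_t)^*\,,
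\]
a scalar matrix acting on $\hilk^E$. As $E$ is connected, $\ker\Lambda$
consists of the constant vectors, and $\Lambda\geq\gamma$ on
$(\ker\Lambda)^\perp$ for some $\gamma>0$. The compression of $DcD^*$ to
$\ker\Lambda$ is unitarily equivalent to $x/|E|$. So, for $\xi\in\ker\Lambda$,
$\eta\perp\ker\Lambda$, and $\lambda>0$, the quadratic form of
$DcD^*+\lambda\Lambda$ at $\xi+\eta$ is at least
\[
\frac{\delta}{|E|}\|\xi\|^2-2\|c\|\,\|\xi\|\,\|\eta\|
+(\lambda\gamma-\|c\|)\|\eta\|^2\,.
\]
Fix $\lambda$ so large that this is always nonnegative. Then
$c+\lambda D^*\Lambda D\geq0$.

The $(s,t)$-entry of $D^*\Lambda D$ is $\Lambda_{st}\,s^{-1}t\otimes1$, and
$\Lambda_{st}=0$ unless $s^{-1}t$ is one of the elements $w_i^{\pm1}$. Thus
$c+\lambda D^*\Lambda D$ lies in $\osw_n\otimes\mat_{p|E|}(\oss)$. By property
$\pwn$, for each $\varepsilon>0$ there is
$R\in\mat_n(\mat_{p|E|}(\oss))_+$ with
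\[
c+\lambda D^*\Lambda D+\varepsilon1
\;=\;\frac1n\sum_{i,j}w_iw_j^*\otimes R_{ij}\,.
\]
Multiply by $u$ on the left and by $u^*$ on the right. Since
$uD^*\Lambda=J\Lambda=0$,
\[
x+\varepsilon|E|\,1
\;=\;\frac1n\sum_{i,j}\sum_{s,t\in E}(sw_i)(tw_j)^*\otimes(R_{ij})_{st}\,,
\]
which is max-positive by \eqref{maxpos}. As $\varepsilon$ is arbitrary, $x$ is
max-positive.
\end{proof}

\end{document}
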